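# A short proof of Stukow's presentation of the mapping class group of a nonorientable surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stukow deduced from the Paris–Szepietowski presentation a finite presentation of the mapping class groups of $N_{g,1}$ and $N_g$ by Dehn twists and one crosscap slide. We give a short deduction in which two identities replace his long word computations. The proof also shows that the presentation for closed surfaces can be shortened by three relations.

## 1. Statements

Let $N_{g,1}$ be a disc and $N_g$ a sphere, each with $g$ crosscaps, and let $\mathcal M(\cdot)$ denote the mapping class group. Put $n=g-1$. With the conventions of [PS, §2]:

- $a_i$ is the Dehn twist about the curve through crosscaps $i$ and $i+1$, for $1\le i\le n$;
- $u_i$ is the transposition of these two crosscaps;
- $b$ is the Dehn twist about the curve through the first four crosscaps, for $g\ge4$.

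The element $y=a_1^{-1}u_1$ is a crosscap slide. We abbreviate
$$M_k=a_1\cdots a_k,\qquad L_k=a_2\cdots a_k,\qquad R_k=a_k\cdots a_1,\qquad U_k=u_1\cdots u_k,$$
$$M=M_n,\qquad L=L_n,\qquad U=U_n,\qquad V=u_n\cdots u_1,$$
$$w_k=(a_{k-1}a_k)\cdots(a_2a_3)(a_1a_2),\qquad e_\varepsilon=y^\varepsilon a_2y^{-\varepsilon}\quad(\varepsilon=\pm1).$$
A relation is imposed only when all its letters exist in the given genus.

The *twist generators* are $a_1,\dots,a_n$, $b$ and, for even $g\ge6$, further twists $b_0,\dots,b_{(g-2)/2}$. We write (A) for the following relations among them:

- the braid relations $[a_i,a_j]=1$ for $|i-j|>1$, and $a_ia_{i+1}a_i=a_{i+1}a_ia_{i+1}$;
- $[a_i,b]=1$ for $i\ne4$, and $ba_4b=a_4ba_4$;
- $(L_4b)^{10}=(M_4b)^6$ and $(L_6b)^{12}=(M_6b)^9$;
- for even $g\ge6$: $b_0=a_1$, $b_1=b$, and $b_{i+1}=(p_ib_i)^5p_i^{-6}$ for $1\le i\le (g-4)/2$, where $p_i=b_{i-1}a_{2i}a_{2i+1}a_{2i+2}a_{2i+3}$;
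- $[b_2,b]=1$ for $g=6$, and $[b_{(g-2)/2},a_{g-5}]=1$ for even $g\ge8$.

These relations occur unchanged in every presentation below.

### The starting point

Like Stukow, we start from the following theorem.

**Theorem PS** (Paris–Szepietowski [PS, Theorems 3.5 and 3.6]). *For $g\ge3$, the group $\mathcal M(N_{g,1})$ is presented by the twist generators and $u_1,\dots,u_n$, with relations* (A) *and*

- (B1) $[u_i,u_j]=1$ for $|i-j|>1$,
- (B2) $u_iu_{i+1}u_i=u_{i+1}u_iu_{i+1}$,
- (C1) $[a_1,u_i]=1$ for $i\ge3$,
- (C2) $a_iu_{i+1}u_i=u_{i+1}u_ia_{i+1}$,
- (C3) $a_{i+1}u_iu_{i+1}=u_iu_{i+1}a_i$,
- (C4) $a_1u_1a_1=u_1$,
- (C5) $u_2a_1a_2u_1=a_1a_2$,
- (C6) $(u_3b)^2=M_3^2U_3^2$,
- (C7) $[u_5,b]=1$,
- (C8) $ba_4u_4=a_4u_4R_4U_4b$.

*For $g\ge4$, the group $\mathcal M(N_g)$ is its quotient by*

- (B3) $U^g=1$,
- (B4) $VU=1$,
- (D) $a_1Xa_1=X$, where $X=Lu_n\cdots u_2$.

Here (B4) is written in the equivalent form called (B4a) in [PS, §3.2].

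### The theorems to be proved

**Theorem 1** (Stukow [S1, Theorem 3.1]). *For $g\ge3$, the group $\mathcal M(N_{g,1})$ is presented by the twist generators and $y$, with relations* (A) *and*

- (B1′) $[y,\,w_3yw_3^{-1}]=1$,
- (B2′) $yqy=a_1qa_1$, where $q=a_2a_1e_-^{-1}a_1a_2$,
- (C1′) $[a_i,y]=1$ for $i\ge3$,
- (C2′) $[a_2,e_+]=1$,
- (C4′) $a_1y=ya_1^{-1}$,
- (C6′) $byby^{-1}=(M_3e_-M_3^{-1})(a_2^{-1}a_3^{-1}e_+a_3a_2)$,
- (C7′) $[b,\,w_5yw_5^{-1}]=1$,
- (C8′) $ycy^{-1}c^{-1}=(L_4^{-1}yL_4)(L_3^{-1}y^{-1}L_3)(L_2^{-1}yL_2)\,y^{-1}$, where $c=R_4^{-1}bR_4$.

**Theorem 2** (Stukow [S1, Theorem 3.5]). *For $g\ge4$, a presentation of $\mathcal M(N_g)$ is obtained from that of Theorem 1 by adding a generator $\rho$ and the relations*

- (B3′) $M^g=1$ for $g$ even, and $M^g=\rho$ for $g$ odd,
- (D1) $[\rho,a_i]=1$ for all $i$,
- (D2) $y\rho=\rho y^{-1}$,
- (E) $\rho^2=1$,
- (F′) $(y\rho L)^{g-1}=1$.

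### Previous work and what is new

As far as I know, the only earlier proof is Stukow's. The later presentations in [S2, O, KO, K] depend on his result. He expands $u_2,\dots,u_5$ as words in the $a_i$ and $y$, substitutes these into the relations, and moves and cancels letters. For (C8), this starts from an equation with more than sixty letters. He also uses Lemmas 3.8–3.10 of [PS], and reaches Theorem 2 through an intermediate presentation that depends on the parity of $g$.

Our proof is also a change of presentation, but it avoids these expansions.

- Identity (5), which expresses $u_1^\varepsilon u_2^\varepsilon$ as a product of four twists, handles (B2), (C2), (C3) and (C6).
- Recursion (7) identifies the right side of (C8′) with $U_4R_4$. A single conjugation then turns (C8′) into (C8).
- The closed case is treated directly, for both parities at once.

The only results we quote are Theorem PS and three classical properties of the half twist in a braid group. We also obtain the following improvement, which appears to be new.

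**Theorem 3.** *In the presentation of Theorem 2, one may delete* (B2′) *and* (C2′), *and at the same time replace* (B3′) *and* (E) *by the single relation*

- (T) $(\rho M)^g=1$.

Several ingredients are borrowed, and we prove each of them in the form needed. Lemma 1 abstracts the argument of [PS, Lemma 3.8]. The element $r$ in §4 and the use of the half twist come from [PS, Lemmas 3.9 and 3.10]. Shifting indices by $M$, the resulting telescoping, and the redundancy of (B4) are in [S1]. Identity (5) is implicit in Stukow's computations for (C2) and (C3).

## 2. A group that maps onto both sides

We say that $h$ *sends* $x$ to $x'$ if $hxh^{-1}=x'$, and that $h$ *inverts* $x$ if it sends $x$ to $x^{-1}$.

**Lemma 1.** *Let $s_1,\dots,s_n,t_1,\dots,t_n$ be elements of a group, and let $\eta=\pm1$. Suppose that the $s_i$ satisfy the braid relations, that $t_1$ commutes with $s_3,\dots,s_n$, and that $s_is_{i+1}$ sends $t_i$ to $t_{i+1}^\eta$ for $i<n$. Then $[t_i,s_j]=1$ whenever $|i-j|>1$. Moreover, for $i<k$, the product $s_1\cdots s_k$ sends $s_i$ to $s_{i+1}$ and $t_i$ to $t_{i+1}^\eta$.*

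*Proof.* The element $t_i$ is a word in $t_1,s_1,\dots,s_i$, so it commutes with $s_j$ for $j\ge i+2$. The element $s_{j+1}s_{j+2}s_js_{j+1}$ sends the commuting pair $(t_j,s_{j+2})$ to $(t_{j+2},s_j)$. For $i>j+2$, the element $t_i$ is a word in $t_{j+2},s_{j+2},\dots,s_i$, so it too commutes with $s_j$. In the last assertion, therefore, only the factors $s_is_{i+1}$ have any effect. ∎

Let $H$ be the group on the twist generators and $y$, with relations (A), (C1′) and (C4′). In $H$, *define*
$$u_1=a_1y,\qquad u_{i+1}=(a_ia_{i+1})\,u_i^{-1}\,(a_ia_{i+1})^{-1}.\tag{1}$$
By (C4′), $u_1$ inverts $a_1$, and
$$u_1^\varepsilon=a_1y^\varepsilon=y^\varepsilon a_1^{-1}.\tag{2}$$
Lemma 1, with $s=a$, $t=u$ and $\eta=-1$, gives
$$[a_i,u_j]=1\ \ (|i-j|>1),\qquad M_k\text{ sends }a_i,\,u_i\text{ to }a_{i+1},\,u_{i+1}^{-1}\ \ (i<k).\tag{3}$$
By (1) and the braid relations,
$$w_k\text{ sends }a_1,\,u_1\text{ to }a_k,\,u_k^{(-1)^{k-1}}.\tag{4}$$

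**Lemma 2.** *The group $\mathcal M(N_{g,1})$ is the quotient of $H$ by* (B1), (B2), (C2), (C3) *and* (C6)–(C8).

*Proof.* In the presentation of Theorem PS, Lemma 1 applies with the roles exchanged: $s=u$, $t=a$, $\eta=1$. Hence $y=a_1^{-1}u_1$ satisfies (C1′), and $U$ sends $a_i,u_i$ to $a_{i+1},u_{i+1}$ for $i<n$. Conjugating (C5) by powers of $U$ gives (1), and (C4) gives (C4′).

We may therefore add $y$, (1), (C1′) and (C4′) to that presentation, and regard the $u_i$ as abbreviations. Relations (C1), (C4) and (C5) can then be dropped, because they hold in $H$ by (3), (2) and (1). ∎

## 3. Proof of Theorem 1

We match the relations of Lemma 2 with the remaining relations of Theorem 1. All equivalences below are valid in any quotient of $H$.

**Step 1: (B1) ⇔ (B1′), and (C7) ⇔ (C7′).** For $3\le j<n$, the element $a_ja_{j+1}$ sends the pair $(u_1,u_j)$ to $(u_1,u_{j+1}^{-1})$. For $i<j<n$, the element $M$ sends $(u_i,u_j)$ to $(u_{i+1}^{-1},u_{j+1}^{-1})$. So every instance of (B1) is equivalent to $[u_1,u_3]=1$.

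By (4), relations (B1′) and (C7′) say that
$$[a_1^{-1}u_1,\,a_3^{-1}u_3]=1\qquad\text{and}\qquad[b,\,a_5^{-1}u_5]=1.$$
Each of the factors $a_1^{-1},a_3^{-1},a_5^{-1}$ commutes with the other entry of its commutator, so it may be deleted.

**Step 2: (C2) and (C3) ⇔ (C2′).** Put $\delta=a_1a_2a_1$. By (1) and (2),
$$u_1^\varepsilon u_2^\varepsilon=(u_1^\varepsilon a_1)\,a_2\,u_1^{-\varepsilon}a_2^{-1}a_1^{-1}=e_\varepsilon\,\delta^{-1}.\tag{5}$$
Relations (C3) and (C2) are the cases $\varepsilon=1$ and $\varepsilon=-1$ of the statement
$$u_i^\varepsilon u_{i+1}^\varepsilon\ \text{ sends }\ a_i\ \text{ to }\ a_{i+1}.\tag{6}$$
Conjugation by $M$ turns case $(i,\varepsilon)$ into case $(i+1,-\varepsilon)$, so we may take $i=1$. Since $\delta^{-1}$ sends $a_1$ to $a_2$, identity (5) turns (6) into $[e_\varepsilon,a_2]=1$. Finally, $y$ sends the pair $(e_-,a_2)$ to $(a_2,e_+)$. Thus each single case of (6) is equivalent to (C2′).

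**Step 3: (B2) ⇔ (B2′).** Conjugating by $M$ and taking inverses reduces (B2) to the case $i=1$. By (5) we have $u_2u_1=\delta e_-^{-1}$, so $q=a_1^{-1}u_2u_1a_1a_2$. By (2) and (1),
$$yqy=u_1u_2u_1\,(a_1a_2u_1)\,a_1=u_1u_2u_1u_2^{-1}\delta,\qquad a_1qa_1=u_2u_1\delta.$$
These are equal exactly when $u_1u_2u_1=u_2u_1u_2$.

By Step 2, both presentations imply (C2′) and (6). We assume these in the last two steps.

**Step 4: (C6) ⇔ (C6′).** Put $m=M_3$ and $\delta'=a_2a_3a_2$. The braid relations give $m^2=\delta\delta'$ and $m\delta m^{-1}=\delta'$. The element $m^2$ commutes with $b$ and sends $u_1$ to $u_3$. Conjugation by $m^{-2}$ therefore turns (C6) into
$$(u_1b)^2=U_3^2m^2=u_1\,(u_2u_3)(u_1u_2m^2)\,u_1.$$
Since $u_1bu_1^{-1}=yby^{-1}$ by (2), this is equivalent to
$$byby^{-1}=(u_2u_3)(u_1u_2m^2).$$
By (3) and (5), the two factors on the right are
$$u_2u_3=m\,u_1^{-1}u_2^{-1}\,m^{-1}=(me_-m^{-1})\,\delta'^{-1},\qquad u_1u_2m^2=e_+\delta'.$$
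By (C2′) we have $\delta'^{-1}e_+\delta'=a_2^{-1}a_3^{-1}e_+a_3a_2$, so their product is the right side of (C6′).

**Step 5: (C8) ⇔ (C8′).** Put $Z_k(\varepsilon)=u_1^\varepsilon\cdots u_k^\varepsilon R_k$. For $i<k$, the element $R_k$ sends $a_{i+1}$ to $a_i$, and $u_1^\varepsilon\cdots u_k^\varepsilon$ sends it back, by (6) and (3). So $Z_k(\varepsilon)$ commutes with $a_2,\dots,a_k$, and hence with $L_k$.

By (2) and (3), we have $Z_1(\varepsilon)=y^\varepsilon$ and
$$Z_k(\varepsilon)=u_1^\varepsilon\,M_kZ_{k-1}(-\varepsilon)M_k^{-1}\,a_1=y^\varepsilon L_k\,Z_{k-1}(-\varepsilon)\,L_k^{-1}.$$
Conjugating by $L_k^{-1}$ gives the recursion
$$Z_k(\varepsilon)=(L_k^{-1}y^\varepsilon L_k)\,Z_{k-1}(-\varepsilon).\tag{7}$$
Thus (C8′) says that $ycy^{-1}c^{-1}=Z_4(1)=U_4R_4$.

Now conjugate this relation by
$$h=w_4a_1=R_3R_4=R_4\,a_4a_3a_2,$$
where the three expressions agree by the braid relations.

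- By the first expression, (2) and (4), $h$ sends $y^{-1}$ to $w_4a_1u_1^{-1}w_4^{-1}=a_4u_4$.
- By the second, $h$ sends $c$ to $R_3bR_3^{-1}=b$.
- By the third, $h$ sends $Z_4(1)$ to $R_4Z_4(1)R_4^{-1}=R_4U_4$.

The result is $(a_4u_4)^{-1}b\,(a_4u_4)\,b^{-1}=R_4U_4$, which is (C8).

Together with Lemma 2, these five steps prove Theorem 1. ∎

## 4. Closed surfaces

Let $g\ge4$, and put $r=MV$.

**Lemma 3.** *In any quotient of $H*\langle\rho\rangle$ satisfying* (D1), (D2) *and* (T), *relation* (F′) *is equivalent to $\rho M=V^{-1}$, that is, to $\rho=r^{-1}$.*

*Proof.* The element $\rho$ commutes with the $a_i$ and inverts $y$. By (2) and (1), it inverts every $u_i$. Hence $\tau=\rho M$ sends $u_i$ to $u_{i+1}$ for $i<n$. Now $\rho$ sends $y\rho L$ to $y^{-1}\rho L=u_1^{-1}\tau$, and, since $\tau^g=1$,
$$(u_1^{-1}\tau)^n=u_1^{-1}\cdots u_n^{-1}\,\tau^n=V^{-1}\tau^{-1}.$$
So (F′) holds exactly when $\tau=V^{-1}$. ∎

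**Lemma 4.** *In any quotient of $\mathcal M(N_{g,1})$, relation* (D) *is equivalent to $[r,a_1]=1$. If it holds, then $r$ commutes with all $a_i$, $r$ inverts $y$ and all $u_i$, and* (B4) *holds.*

*Proof.* Relation (D) says that $X$ inverts $a_1$. Since $r=a_1Xu_1$ and $u_1$ inverts $a_1$, this is equivalent to $[r,a_1]=1$.

The element $V$ sends $a_{i+1}$ to $a_i$ by (C2) and (3), and it sends $u_2$ to $u_1$ by (B1) and (B2). By (3), it follows that $r$ commutes with $a_2,\dots,a_n$ and inverts $u_2$.

Now assume (D). Then $r$ commutes with all $a_i$, so by (1) and (2) it inverts all $u_i$ and $y$. In particular, $r$ sends $V$ to $U^{-1}$. But $r$ commutes with $V=M^{-1}r$. Hence $V=U^{-1}$. ∎

**Lemma 5.** *In $\mathcal M(N_g)$ we have $r^2=1$.*

*Proof.* Let $\Delta=U_nU_{n-1}\cdots U_1$ be the half twist. We use three classical consequences of the braid relations [G]: $\Delta^2=U^g$; $\Delta$ sends $u_i$ to $u_{g-i}$; and $\Delta$ equals its own word read backwards.

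Since $r$ inverts every $u_i$, it sends $\Delta$ to $\Delta^{-1}$, which equals $\Delta$ by (B3). So $r$ and $\Delta$ commute.

On the other hand, $\Delta$ interchanges $U$ and $V=U^{-1}$. It also sends $a_1$ to $a_n^{-1}$, because $U_1$ inverts $a_1$ and $U_k$ sends $a_{k-1}$ to $a_k$. Hence it sends $a_i=U^{i-1}a_1U^{1-i}$ to $U^{1-i}a_n^{-1}U^{i-1}=a_{g-i}^{-1}$. Thus $\Delta$ inverts both $M$ and $V$. These two elements commute by Lemma 4, so $\Delta$ inverts $r$. Therefore $r=r^{-1}$. ∎

**Proof of Theorem 2.** Let $K$ be obtained from $\mathcal M(N_{g,1})$ by adding $\rho$ and the relations (D1), (D2), (T) and (F′). By Lemma 3, we may replace (F′) by $\rho=r^{-1}$ and eliminate $\rho$. By Lemma 4, relations (D1) and (D2) together become (D), which implies (B4). Then $\rho M=V^{-1}=U$, so (T) becomes (B3). By Theorem PS, $K=\mathcal M(N_g)$.

By Lemma 5, adding (E) does not change $K$. Given (D1) and (E), relation (T) is equivalent to (B3′). ∎

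**Proof of Theorem 3.** We have just seen that (T) may replace (B3′) and (E). Now delete (B2′) and (C2′) from the presentation of $K$. Lemma 3 and Steps 1–3 still apply, since they assume neither relation.

Hence $\rho M=u_1^{-1}\cdots u_n^{-1}$, and this element sends $a_1$ to $a_2$ and $u_1$ to $u_2$. The elements $u_3,\dots,u_n$ commute with $a_1$ by (3), and with $u_1$ by Step 1. So $u_1^{-1}u_2^{-1}$ sends $a_1$ to $a_2$ and $u_1$ to $u_2$.

The first statement is a case of (6), so it gives (C2′) by Step 2. The second says that $u_1u_2u_1=u_2u_1u_2$, so it gives (B2′) by Step 3. ∎

**Remark.** Stukow's intermediate presentation [S1, Proposition 3.3], which is the one used in [O], also follows. Let
$$W=(y^{-1}L)(yL)(y^{-1}L)\cdots\qquad(n\text{ factors}).$$
That presentation replaces (D1), (D2) and (F′) by $[\rho,a_1]=1$ together with $W=1$ for odd $g$, or $W=\rho$ for even $g$.

Since $y^\varepsilon L=u_1^\varepsilon M$, formula (3) gives $W=V^{-1}M^n=r^{-1}M^g$. Given (B3′) and (E), the relation on $W$ therefore says that $\rho=r^{-1}$. By Lemma 4, $[\rho,a_1]=1$ is then equivalent to (D1) and (D2) together. By Lemma 3, this presentation is equivalent to that of Theorem 2.

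## References

Theorem and lemma numbers in [PS] and [S1] refer to the arXiv versions.

[G] F. A. Garside, *The braid group and other groups*, Quart. J. Math. Oxford (2) 20 (1969), 235–254.

[K] R. Kobayashi, *Simple infinite presentations for the mapping class group of a compact non-orientable surface*, arXiv:2009.02843.

[KO] R. Kobayashi and G. Omori, *An infinite presentation for the mapping class group of a non-orientable surface with boundary*, arXiv:1610.04999.

[O] G. Omori, *An infinite presentation for the mapping class group of a nonorientable surface*, Algebr. Geom. Topol. 17 (2017), 419–437.

[PS] L. Paris and B. Szepietowski, *A presentation for the mapping class group of a nonorientable surface*, Bull. Soc. Math. France 143 (2015), 503–566; arXiv:1308.5856.

[S1] M. Stukow, *A finite presentation for the mapping class group of a nonorientable surface with Dehn twists and one crosscap slide as generators*, J. Pure Appl. Algebra 218 (2014), 2226–2239; arXiv:1310.2722.

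[S2] M. Stukow, *A finite presentation for the twist subgroup of the mapping class group of a nonorientable surface*, arXiv:1310.3023.
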